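# Holomorphic curves with $C^1$ boundary conditions, and global stability of twistor disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** LeBrun proved a Kodaira-type theorem for holomorphic curves with boundary on a totally real submanifold $P$ of class $C^5$, with stability under small deformations. We prove it for $P$ of class $C^1$, with no loss of derivatives, and for Lipschitz-small deformations of $P$. For the basic twistor example $\mathbb{RP}^n\subset\mathbb{CP}^n$, $n\ge3$, we then replace smallness by an explicit pointwise condition, under which the whole family of disks exists and is globally unique.

## 1. Results

Let $Z$ be a complex $n$-manifold and $P\subset Z$ a totally real submanifold of real dimension $n$. Let $\Sigma$ be a compact connected Riemann surface with nonempty boundary, and $\mathbb X$ its double. A *curve on $P$* is a nonconstant continuous map $f:(\Sigma,\partial\Sigma)\to(Z,P)$ that is holomorphic in the interior. The *local moduli space* at $f$ consists of the curves with complex structure $C^\infty$-close to that of $\Sigma$ and map uniformly close to $f$, modulo diffeomorphisms close to the identity.

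### Previous results

For $P$ of class $C^5$ and $f$ an embedding, LeBrun [L, Theorems 3, 4] doubles the normal bundle to a bundle $\mathscr N\to\mathbb X$ with real structure $\varrho$. He proves that if $H^1(\mathbb X,\mathscr N)=0$, then the local moduli space is a manifold whose tangent space is the space $H^0_\varrho(\mathbb X,\mathscr N)$ of invariant sections. He also proves that the family survives small deformations of $(Z,P)$.

Related perturbation theorems appear in [F1, G, O, Če, MS] and, recently, [BP]. They use the implicit function theorem in Hölder or Sobolev spaces, which requires more than one derivative of $P$. The existence results I know for $C^1$ data concern small Bishop disks [Ch, Su] or scalar problems on the disk [W].

For large deformations of $\mathbb{RP}^2\subset\mathbb{CP}^2$, LeBrun and Mason [LM2] proved existence and uniqueness of the twistor disks for smooth "docile" surfaces. Their proof uses the branched cover $\mathbb{CP}^1\times\mathbb{CP}^1\to\mathbb{CP}^2$ and quasiconformal maps. In higher dimensions, apart from symmetric examples, the existence theorems I know hold only in an unspecified neighbourhood of the standard $\mathbb{RP}^n$: see [LM1] for $n=3$ and Lam [La] for general $n$.

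### New results

In §2 we define a coherent sheaf $\mathscr N$ on $\mathbb X$ for any curve on a $C^1$ submanifold. In LeBrun's setting it is his bundle.

**Theorem A.** *Let $P$ be of class $C^r$, where $r\in\{1,2,\dots,\infty\}$, and let $f$ be a curve on $P$ with $H^1(\mathbb X,\mathscr N)=0$.*

*(a) The local moduli space is a $C^r$ manifold with tangent space $H^0_\varrho(\mathbb X,\mathscr N)$ at $f$. It has a chart $k\mapsto(\Sigma_k,f_k)$ in which the Teichmüller class of $\Sigma_k$ and the values of $f_k$ at interior points are $C^r$ functions of $k$.*

*(b) Fix a compact neighbourhood of $f(\Sigma)$. On it, let $J'$ be a complex structure sufficiently $C^\infty$-close to that of $Z$, and let $P'=\Phi^{-1}(P)$, where $\Phi$ is sufficiently close to the identity in Lipschitz norm. Then the $J'$-holomorphic curves on $P'$ near $f$ form a Lipschitz manifold homeomorphic to a ball of dimension $h^0(\mathbb X,\mathscr N)$. It is of class $C^r$ if $\Phi$ is.*

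The class $C^r$ in (a) is optimal, and (b) fails for every Hölder norm $C^{0,\alpha}$ with $\alpha<1$ (§4).

For $z,w\in\mathbb C^{n+1}$ write $z\cdot w=\sum z_jw_j$ and $z^2=z\cdot z$. Let $Q=\{z^2=0\}\subset\mathbb{CP}^n$. Following [LM2], call a real $n$-dimensional submanifold $P\subset\mathbb{CP}^n\setminus Q$ *docile* if no nonzero tangent vector of $P$ points along a complex line tangent to $Q$. The *degree* of a disk on $P$ is its intersection number with $Q$.

**Theorem B.** *Let $n\ge3$ and $r\ge1$. Let $P$ be any docile $C^r$ submanifold diffeomorphic to $\mathbb{RP}^n$. Then $P$ is totally real, and:*

*(a) Every disk on $P$, of any degree, satisfies $H^1(\mathbb X,\mathscr N)=0$.*

*(b) Through each point of $Q$ passes exactly one disk of degree one, up to reparametrization.*

*(c) These disks are injective, meet $P$ only along their boundaries, and have $\mathscr N\cong\mathcal O(1)^{n-1}$. Intersection with $Q$ is a $C^r$ diffeomorphism from their moduli space onto $Q$.*

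We do not assume that $P$ is close, or even isotopic, to the standard $\mathbb{RP}^n$.

**Corollary C.** *If $P$ is also smooth, it induces a right-flat $(n-1,2)$-paraconformal structure on $Q$. For $n=3$ this is a self-dual conformal structure of signature $(2,2)$ on $S^2\times S^2$, all of whose null geodesics are embedded circles.*

For explicit examples, take an odd tangent vector field $Y:S^n\to\mathbb R^{n+1}$ with $|Y|<1$. Put $Y_0=\sqrt{1-|Y|^2}$ and $z(u)=(u+iY(u))/Y_0$. Then $z^2=1$ and
$$\operatorname{Re}(dz)^2=Y_0^{-2}\big(|du|^2-|dY|^2-dY_0^2\big).$$
By the criterion at the start of §5, $\{[u+iY(u)]\}$ is docile whenever the differential of $(Y,Y_0)$ has norm less than $1$ everywhere.

**Borrowed ideas.** The doubling is LeBrun's. Combining an $L^2$ contraction with a $W^{1,2}$ bound is a device from the literature on Bishop's equation. Lemma 6 is a version of the Gohberg–Krein–Simonenko principle for sectorial matrices [CG]. Lifting disks to the double cover branched along $Q$ is taken from [LM2].

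## 2. The doubled normal sheaf

We write $\mathcal H^p$ for Hardy spaces and $D$ for the unit disk. We use three published results.

**(F)** [F2, Theorem 1.2] Let $S\subset\mathbb X$ be an open Riemann surface containing $\Sigma$. If $f:\Sigma\to Z$ is continuous, and holomorphic in the interior, then its graph has arbitrarily small Stein neighbourhoods $\Omega\subset S\times Z$ with a fibre-preserving biholomorphism $(\zeta,w)$ onto an open subset of $S\times\mathbb C^n$. (Here we also use that vector bundles on open Riemann surfaces are trivial.) We write the inverse as $z=\Psi(\zeta,w)$.

**(H)** [Ha] Let $\Omega_1$ be a relatively compact, smoothly bounded, strictly pseudoconvex domain in a Stein manifold $\Omega$. A complex structure on $\overline{\Omega}_1$ that is $C^\infty$-close to the given one is its pullback by an embedding $C^\infty$-close to the inclusion.

**(S)** [CG, Chapters VII–VIII] A continuous $G:S^1\to GL_N(\mathbb C)$ factors as $G_+\operatorname{diag}(\zeta^{k_j})G_-$. Here $G_+^{\pm1}$ and $G_-^{\pm1}$ lie in every $\mathcal H^p$, $p<\infty$, of the interior and exterior disk respectively. The sum $\sum k_j$ is the winding number of $\det G$. The operator $(s_+,s_-)\mapsto s_+-Gs_-$ is Fredholm from $\mathcal H^2\oplus\overline{\mathcal H^2}$ to $L^2$.

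Near each boundary circle we use a holomorphic collar coordinate $\zeta$, with $|\zeta|\le 1$ on $\Sigma$ and $\zeta=e^{i\theta}$ on the boundary.

### Doubling

Let $E_\theta\subset\mathbb C^N$ be a continuous family of maximal totally real subspaces over $\partial\Sigma$, and let $w\mapsto G(\theta)\bar w$ be the conjugation fixing $E_\theta$. The *double* of $(\mathbb C^N,E)$ is the following sheaf on $\mathbb X$. Its sections are pairs $(s_+,s_-)$, holomorphic on the two sides of $\partial\Sigma$, locally of class $\mathcal H^2$, and satisfying $s_+=Gs_-$ almost everywhere.

By (S) and Morera's theorem for $\mathcal H^1$ functions, $G_+^{-1}s_+$ and $\operatorname{diag}(\zeta^{k_j})G_-s_-$ glue to a holomorphic function. Every holomorphic function arises in this way. So the double is a holomorphic vector bundle, and its sections are locally in every $\mathcal H^p$. For $\Sigma=\overline D$ it is $\bigoplus\mathcal O(k_j)$, and we call the $k_j$ its *indices*. Reflection and conjugation define a real structure $\varrho$. The invariant sections correspond to the $s_+$ with boundary values in $E$.

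### Boundary conditions

Let $u_0:\partial\Sigma\to\mathbb C^N$ be continuous, and let $\nu\subset\partial\Sigma\times\mathbb C^N$ be a smooth real subbundle of rank $N$. A *$C^r$ boundary condition at $u_0$* is a $C^r$ map $(\theta,w)\mapsto\rho(\theta,w)\in\nu_\theta$, defined near the graph of $u_0$ and vanishing on it, such that
$$A(\theta)=\rho_w(\theta,u_0(\theta))$$
has totally real kernel $E_\theta$. Here $\rho_w$ is the real differential in $w$.

Up to a continuous bundle isomorphism, $Aw$ is $w-G\bar w$. Taking invariant parts in (S) shows that $A:\mathcal H^2\to L^2(\nu)$ is Fredholm on each circle. Let $\Pi$ be the projection onto negative Fourier modes. All norms on the finite-dimensional kernel are equivalent, so
$$\|v\|_2\le C_0\big(\|Av\|_2+\|\Pi v\|_2+\|v\|_{W^{-1,2}}\big)\qquad(v\in L^2).\tag{1}$$

We next truncate the nonlinearity. Given $\varepsilon>0$, take $\delta>0$ so small that $|\rho_w-A|\le\varepsilon$ on the tube $|w-u_0(\theta)|\le4\delta$. Choose smooth $c(\theta)$ and $A_1(\theta):\mathbb C^N\to\nu_\theta$ with $|c-u_0|<\delta$ and $|A_1-A|\le\varepsilon$. Let $\pi_\theta$ be the nearest-point projection onto the closed ball of centre $c(\theta)$ and radius $2\delta$. For any $\nu$-valued $\rho'$ with $\|\rho'-\rho\|_{\rm Lip}\le\varepsilon$ on the tube, set
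$$\tilde\rho(\theta,w)=\rho'(\theta,\pi_\theta w)+A_1(\theta)(w-\pi_\theta w).$$
Then $\tilde\rho=\rho'$ where $|w-u_0|\le\delta$. Moreover, with $C_1$ independent of $\rho'$,
$$\operatorname{Lip}\big(\tilde\rho(\theta,\cdot)-A(\theta)\big)\le3\varepsilon,\qquad|\tilde\rho(\theta+t,w)-\tilde\rho(\theta,w)|\le C_1(1+|w|)|t|.\tag{2}$$

**Lemma 1.** *Assume $3\varepsilon C_0\le\frac12$. If $u\in L^2$, $\Pi u\in W^{1,2}$ and $\tilde\rho(\cdot,u)=0$, then*
$$\|u\|_{W^{1,2}}\le C\big(1+\|u\|_2+\|\Pi u\|_{W^{1,2}}\big),$$
*with $C$ independent of $u$ and $\rho'$.*

*Proof.* Put $v_t=(u(\cdot+t)-u)/t$. By (2), $|Av_t|\le3\varepsilon|v_t|+C_1(1+|u(\cdot+t)|)$. Also $\|v_t\|_{W^{-1,2}}\le\|u\|_2$ and $\|\Pi v_t\|_2\le\|\Pi u\|_{W^{1,2}}$. Substitute in (1), absorb the term $3\varepsilon C_0\|v_t\|_2$, and let $t\to0$. ∎

### The sheaf of a curve

Let $f$ be a curve on $P$. Using (F), write $f=\Psi(\cdot,u_0)$ and trivialize $f^*TZ$ by $\Psi_w$. Let $\mathscr T$ be the double of $(f^*TZ,f^*TP)$. It does not depend on the trivialization.

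Choose a smooth complement $\nu$ of $f^*TP$. Let $\rho(\theta,w)\in\nu_\theta$ be the unique small vector with $\Psi(e^{i\theta},w-\rho)\in P$. This is a $C^r$ boundary condition at $u_0$.

Since $u_0$ is holomorphic on the collars, $\Pi u_0$ is real-analytic. Lemma 1 gives $u_0\in W^{1,2}(\partial\Sigma)$. Thus $\partial_\theta f$ is of class $\mathcal H^2$, with boundary values in $TP$. So $df$ extends to an injective equivariant sheaf map $T\mathbb X\to\mathscr T$, and we define
$$\mathscr N=\mathscr T/df(T\mathbb X).$$
As a section of $\mathscr T$, $\partial_\theta f$ lies in every $\mathcal H^p$. This recovers the known fact that
$$f|_{\partial\Sigma}\text{ has finite length, and }f\in C^{0,\alpha}(\Sigma)\text{ for all }\alpha<1.\tag{3}$$

## 3. An implicit function theorem

Let $\mathcal X,\mathcal Y$ be real Banach spaces. Let $b:\mathcal X\to L^2(\partial\Sigma,\mathbb C^N)$ be bounded and linear, with $\Pi b$ bounded into $W^{1,2}$. Suppose given:

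- a point $x_0\in\mathcal X$ such that $u_0=bx_0$ is continuous;
- a $C^1$ boundary condition $\rho$ at $u_0$;
- a smooth map $\mathcal G$ from a neighbourhood of $x_0$ to $\mathcal Y$, with $\mathcal G(x_0)=0$.

Put $L=(d\mathcal G(x_0),Ab)$.

**Proposition 2.** *Let $\varpi:\mathcal X\to\mathbb R^h$ be bounded and linear, and suppose $(L,\varpi):\mathcal X\to\mathcal Y\times L^2(\nu)\times\mathbb R^h$ is an isomorphism. Fix $\delta>0$ sufficiently small. If $k\in\mathbb R^h$ is small and $(\mathcal G',\rho')$ is close enough to $(\mathcal G,\rho)$ in Lipschitz norm, then the system*
$$\mathcal G'(x)=0,\qquad\rho'(\cdot,bx)=0,\qquad\varpi(x-x_0)=k$$
*has exactly one solution $x(k)$ with $\|x-x_0\|<\delta$ and $\|bx-u_0\|_\infty<\delta$.*

*The map $k\mapsto x(k)$ is Lipschitz, and $k\mapsto bx(k)$ is continuous into $C^0(\partial\Sigma)$. If $\mathcal G'$ is smooth and $\rho'$ is $C^r$, then $k\mapsto x(k)$ is $C^r$.*

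*Proof.* Let $\kappa$ be the Lipschitz norm of the perturbation. On the ball $\|x-x_0\|\le\delta$ consider
$$\mathcal F(x)=\big(\mathcal G'(x),\ \tilde\rho(\cdot,bx),\ \varpi(x-x_0)\big).$$
For small $\delta$ and $\kappa$, (2) shows that $\mathcal F-(L,\varpi)$ has Lipschitz constant $O(\varepsilon)$. Also $\|\mathcal F(x_0)\|=O(\kappa)$. Fix first $\varepsilon$ and then $\delta$ small. For small $|k|+\kappa$, the contraction principle gives a unique solution of $\mathcal F(x)=(0,0,k)$ in the ball. It is Lipschitz in $k$, and $\|x(k)-x_0\|\le C(|k|+\kappa)$.

By Lemma 1, $u_0$ and the $bx(k)$ are bounded in $W^{1,2}$, uniformly in $k$ and in the perturbation. The inequality $\|v\|_\infty^2\le C\|v\|_2\|v\|_{W^{1,2}}$ now gives continuity into $C^0$, and
$$\|bx(k)-u_0\|_\infty\le C_\delta(|k|+\kappa)^{1/2}.$$
For small $|k|+\kappa$ this is less than $\delta$, and there $\tilde\rho=\rho'$. This proves existence and uniqueness.

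Now let $\mathcal G'$ be smooth and $\rho'$ be $C^1$. Then
$$(L_{k,k'},\varpi)\big(x(k')-x(k)\big)=(0,0,k'-k),$$
where $L_{k,k'}$ is the average of $(d\mathcal G'(x),\rho'_w(\cdot,bx)b)$ over the segment from $x(k)$ to $x(k')$. This operator is within $O(\varepsilon)$ of $L$. It is norm-continuous in $(k,k')$, because $bx(k)$ is continuous into $C^0$. Hence $x$ is $C^1$, with
$$dx(k)\dot k=(L_{k,k},\varpi)^{-1}(0,0,\dot k).\tag{4}$$

For $r\ge2$ we use induction on $r$, for all systems at once. The hypotheses hold for the perturbed system at each $x(k)$, so it suffices to treat an unperturbed system near $k=0$. Consider on $\mathcal X\times\mathcal X$ the system
$$\big(\mathcal G(x),d\mathcal G(x)v\big)=0,\qquad\big(\rho(\cdot,bx),\rho_w(\cdot,bx)bv\big)=0.$$
Its boundary condition is $C^{r-1}$, and its linearization at $(x_0,0)$ is $L\oplus L$. By induction its solution is a $C^{r-1}$ function of $(k,\dot k)$. By uniqueness and (4), that solution is $(x(k),dx(k)\dot k)$. So $x$ is $C^r$. ∎

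## 4. Proof of Theorem A

Let $K$ be the complement of thin collars of $\partial\Sigma$. Let $X$ be the space of $W^{1,4}_{\rm loc}$ maps from the interior of $\Sigma$ to $\mathbb C^n$ that are holomorphic and of class $\mathcal H^2$ on these collars. It is a Banach space with norm $\|u\|_{W^{1,4}(K)}+\|u\|_{L^2(\partial\Sigma)}$. Let $b$ be the boundary trace. Negative Fourier coefficients decay exponentially, so $\Pi b$ is bounded into $W^{1,2}$.

**The equations.** Choose smooth Beltrami differentials $\mu_1,\dots,\mu_m$, supported in $K$, whose doubles represent a basis of $H^1_\varrho(\mathbb X,T\mathbb X)$. This is possible by Serre duality, since a holomorphic quadratic differential vanishing on $K$ is zero. For an annulus, take $\mu_1$ rotation invariant. Put $\mu_\tau=\sum\tau_i\mu_i$.

By Teichmüller theory [ES], a diffeomorphism close to the identity carries any nearby complex structure to a unique small $\mu_\tau$. This diffeomorphism is unique up to the group $\operatorname{Aut}_0\Sigma$, whose Lie algebra is $\mathfrak a=H^0_\varrho(\mathbb X,T\mathbb X)$. To remove this freedom, choose a linear map $\ell:X\to\mathbb R^{\dim\mathfrak a}$, built from evaluations at interior points, that is bijective on $df(\mathfrak a)$. By the finite-dimensional implicit function theorem, each nearby curve $\Psi(\cdot,u)$ has a unique small reparametrization with $\ell(u-u_0)=0$.

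Put $B=\Psi_w^{-1}\Psi_\zeta\,d\zeta$ and $\mathcal X=\mathbb R^m\times X$. The local moduli space is described by $\rho(\cdot,bu)=0$ and
$$\mathcal G(\tau,u):=\big(\bar\partial u-\mu_\tau(\partial u+B(\zeta,u)),\ \ell(u-u_0)\big)=0.$$
The map $\mathcal G$ is smooth into $L^4(K)\times\mathbb R^{\dim\mathfrak a}$. By the interior $L^4$ estimate and the maximum principle on the collars, uniform convergence of solutions $(\tau,u)$ is equivalent to convergence in the two norms of Proposition 2.

**The linearization** is
$$L(\dot\tau,v)=\big(\bar\partial v-df(\mu_{\dot\tau}),\ \ell v,\ Av\big).$$
On each circle, $A(\mathcal H^2)$ is closed of finite codimension, and $A$ maps the trigonometric polynomials onto a dense set. So $A(\zeta^{-j}\mathcal H^2)=L^2(\nu)$ for large $j$. Cutting off inside $K$ shows that $Ab:X\to L^2(\nu)$ is onto.

We may therefore restrict to $Av=0$. Such $v$ double to invariant sections of $\mathscr T$. Consider the exact sequence
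$$0\to H^0(T\mathbb X)\to H^0(\mathscr T)\to H^0(\mathscr N)\to H^1(T\mathbb X)\to H^1(\mathscr T)\to H^1(\mathscr N)=0.$$
It remains exact on invariant parts. Given a $(0,1)$-form $\eta\in L^4(K)$, we can thus choose $\dot\tau$ so that the double of $\eta+df(\mu_{\dot\tau})$ is $\bar\partial$-exact. Averaging a primitive under $\varrho$ gives $v\in X$ with $Av=0$ and $\bar\partial v-df(\mu_{\dot\tau})=\eta$. Adding an element of $df(\mathfrak a)$ prescribes $\ell v$. So $L$ is onto.

If $(\dot\tau,v)\in\ker L$, double it and locally solve $\bar\partial\xi=\mu_{\dot\tau}$. The classes of $v-df(\xi)$ define an element of $H^0_\varrho(\mathscr N)$. The exact sequence and the choice of $\ell$ show that this identifies $\ker L$ with $H^0_\varrho(\mathscr N)$. Proposition 2, with $\varpi$ a projection onto $\ker L$, proves (a).

**Deformations.** Take $\Omega$ small, and a strictly pseudoconvex $\Omega_1\Subset\Omega$ containing the graph of $f$. By (H) there are functions $w'$, $C^\infty$-close to $w$, that are holomorphic for the complex structure of $S\times(Z,J')$. So $(\zeta,w')$ is a chart near the graph, and its inverse $\Psi'$ is $C^\infty$-close to $\Psi$. In this chart the deformed problem has the same form as before. Its $\mathcal G'$ is smooth and $C^1$-close to $\mathcal G$, and its boundary condition is
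$$\rho'(\theta,u)=\rho\Big(\theta,\,w\big(e^{i\theta},\Phi(\Psi'(e^{i\theta},u))\big)\Big).$$
This is Lipschitz-close to $\rho$, because $d\rho$ is uniformly continuous. Proposition 2 proves (b). ∎

The $W^{1,2}$ boundary bound gives a $W^{1,4}(\Sigma)$ bound. For $C^5$ data, the usual elliptic estimates then make the nearby curves $C^1$-close to $f$, and hence embedded if $f$ is. So Theorem A contains [L, Theorems 3, 4].

**Sharpness.** Let $P=S^1\times M\subset\mathbb C\times\mathbb C^m$, with $M$ maximal totally real. The disks $(\zeta,p)$, $p\in M$, have $\mathscr N=\mathcal O^m$, and evaluation identifies their moduli space with $M$. So (a) cannot give more derivatives than $P$ has.

For (b), choose a smooth immersion $\gamma:[0,\infty)\to\mathbb C$ with $\gamma(1)=0$, and with $\gamma(t)=t$ for $t$ small and for $t$ large. Put $h(z)=\gamma(|z|^2)/z$, so that $h_{\bar z}=\gamma'(|z|^2)\ne0$. (This is a variant of Wermer's totally real disk.) The graphs $M_\epsilon\subset\mathbb C^2$ of $\epsilon h(z/\epsilon)$ are smooth and totally real. They converge to the graph of $\bar z$ in every $C^{0,\alpha}$, $\alpha<1$. Yet $S^1\times M_\epsilon$ bounds the disk $(\zeta,\epsilon\beta(\zeta),0)$ for every finite Blaschke product $\beta$. These are families of unbounded dimension near $(\zeta,0,0)$.

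## 5. The geometry of docile submanifolds

From now on $n\ge3$. The affine quadric $V=\{z^2=1\}$ doubly covers $\mathbb{CP}^n\setminus Q$. For $p\in V$ and $v\in T_pV=p^\perp$ we have $(p+tv)^2=1+t^2v^2$. So $P$ is docile exactly when $v^2\ne0$ for every nonzero tangent vector $v$ of its preimage in $V$.

Let $P$ be as in Theorem B, and let $M$ be a component of this preimage.

Two real quadratic forms in at least three variables with no common nontrivial zero have a positive definite linear combination [Ca]. So for each $p\in M$ there is $\psi\in\mathbb R$ with
$$\operatorname{Re}(e^{-i\psi}v^2)>0\qquad(0\ne v\in T_pM).\tag{5}$$
Since $(iv)^2=-v^2$, it follows that $M$ is totally real.

Suppose that $0\ne\xi\in T_pV$ satisfies $\xi\cdot T_pM\subset\mathbb R$. Write $\xi=v_1+iv_2$ with $v_j\in T_pM$. Then $\overline{\xi^2}=\xi\cdot(v_1-iv_2)=v_1^2+v_2^2$, and therefore
$$\operatorname{Re}(e^{i\psi}\xi^2)>0.\tag{6}$$
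Applying this to complex multiples of a null vector gives
$$\xi\cdot T_pM=\mathbb C\quad\text{whenever }0\ne\xi\in T_pV\text{ and }\xi^2=0.\tag{7}$$

Let $\hat V=V\cup Q$ be the quadric $\{\mathbf x=[x_0:x]:x^2=x_0^2\}\subset\mathbb{CP}^{n+1}$. Put
$$M_{\mathbf x}=\{p\in M:x\cdot p=x_0\}.$$
For $x\in V$ this is $\{p\in M:(x-p)^2=0\}$.

**Lemma 3.**

*(a) The projection of $I=\{(\mathbf x,p):p\in M_{\mathbf x},\ \mathbf x\ne p\}$ to $\hat V$ is a submersion. For $\mathbf x\notin M$, the set $M_{\mathbf x}$ is a nonempty connected $(n-2)$-manifold.*

*(b) If $p\ne q$ in $M$, then $(p-q)^2\ne0$.*

*(c) $M$ is simply connected.*

*(d) If $x\in V\setminus M$ and $0\ne\xi\in T_xV$, then $\xi\cdot p\ne0$ for some $p\in M_x$.*

*Proof.* (a) At $(\mathbf x,p)\in I$, the vector $\xi=x-x_0p$ is a nonzero null vector in $T_pV$. The $p$-derivative of $x\cdot p-x_0$ is $v\mapsto\xi\cdot v$, which is onto $\mathbb C$ by (7). So $I$ is a $C^1$ manifold and $I\to\hat V$ is a submersion.

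The other projection $I\to M$ is a fibre bundle. Its fibre is connected, because the punctured null cone in $\mathbb C^n$ is connected for $n\ge3$. So $I$ is connected. The part $I_0$ lying over $\hat V\setminus M$ is also connected, since its complement is a submanifold of codimension $n$.

The map $I_0\to\hat V\setminus M$ is a proper submersion, hence a fibre bundle. Its base is simply connected, since $\hat V$ is simply connected and $M$ has codimension at least $3$. So its fibres are nonempty and connected.

(b) By (5), $q$ has a closed ball neighbourhood $B\subset M$ with $(q'-q)^2\ne0$ for $q'\in B\setminus\{q\}$. Suppose $(p-q)^2=0$ with $p\notin B$. Take $x=q+\xi$, where $\xi\in T_qV$ is a small nonzero null vector. Then $x\in V\setminus M$, and $M_x$ contains $q$ and misses $\partial B$. Since $I\to\hat V$ is a submersion at $(q,p)$, the set $M_x$ also has a point near $p$. This contradicts its connectedness.

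(c) By (b), $I=I_0$. The two fibrations give surjections $\pi_1(M_x)\to\pi_1(I)\to\pi_1(M)$. If $x\notin M$ is close to $q\in M$, then (b) forces $M_x\subset B$. So the composite is trivial.

(d) Suppose $\xi\cdot p=0$ on $M_x$, and fix $p\in M_x$. Then $\xi$ is orthogonal to $x$, to $p$, and to the complex span $T$ of $T_pM_x$. By (5), $T$ has dimension $n-2$ and the bilinear form is nondegenerate on it. The vector $x-p$ lies in $\{x,p\}^\perp$ and is orthogonal to all of it. Hence $\{x,p\}^\perp=T\oplus\mathbb C(x-p)$, and $\xi\in\mathbb C(x-p)$. So $\xi$ is null and $M_x\subset x+\mathbb C\xi$. As $M_x$ has more than one point, this contradicts (b). ∎

Since $P\cong\mathbb{RP}^n$, part (c) shows that $M$ is the entire preimage of $P$. Thus $M=-M$ and $M\cong S^n$.

**Lemma 4.** *There are $c>0$ and a continuous $\psi:M\times M\to\mathbb R$, with $\psi(p,q)=\psi(q,p)=\psi(-p,-q)$, such that*
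$$\operatorname{Re}\big(e^{-i\psi(p,q)}(p-q)^2\big)\ge c|p-q|^2,\qquad\operatorname{Re}\big(e^{-i\psi(p,p)}v^2\big)\ge c|v|^2\quad(v\in T_pM).\tag{8}$$

*Proof.* Near each point of $M\times M$, some constant $\lambda\in\mathbb C$ satisfies $\operatorname{Re}(\lambda(p-q)^2)\ge|p-q|^2$. This follows from (5) on the diagonal and from Lemma 3(b) off it. A partition of unity and averaging give a continuous $\lambda(p,q)$ with this property and both symmetries. It satisfies $|\lambda|\ge1$.

By Lemma 3(c), we can write $\lambda=|\lambda|e^{-i\psi}$. Each of the two involutions changes $\psi$ by a constant, and applying it twice shows that the constant is zero. The second inequality is a limit of the first. ∎

## 6. Positivity, and the proof of Theorem B(a)

**Lemma 5.** *Let $0\ne h\in\mathcal H^2(D)$ and $\varphi\in C(S^1,\mathbb R)$. Suppose $\operatorname{Re}(e^{-i\varphi}h)\ge c|h|$ almost everywhere on $S^1$, with $c>0$. Extend $\varphi$ harmonically. Then $\operatorname{Re}(e^{-i\varphi}h)>0$ in $D$. Moreover, for every $\epsilon>0$ there is $c_\epsilon>0$ with $|h(\zeta)|\ge c_\epsilon(1-|\zeta|)^{1+\epsilon}$.*

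*Proof.* Let $\tilde\varphi$ be a harmonic conjugate of $\varphi$. Since $\varphi$ is continuous, Zygmund's theorem gives $m=e^{\tilde\varphi-i\varphi}\in\mathcal H^p$ for all $p<\infty$. So $mh\in\mathcal H^1$, and $\operatorname{Re}(mh)$ is the Poisson integral of a nonzero nonnegative function. Hence $\operatorname{Re}(mh)\ge c'(1-|\zeta|)$ with $c'>0$. Finally, $|m|\le C_p(1-|\zeta|)^{-1/p}$. ∎

**Lemma 6.** *Let $g_\zeta$ be a family of quadratic forms on $\mathbb C^N$, continuous on $\overline D$ and holomorphic in $D$. Suppose $\operatorname{Re}(e^{-i\varphi}g)$ is positive definite on each $E_\theta$, for some $\varphi\in C(S^1,\mathbb R)$. Then all indices of the double of $(\mathbb C^N,E)$ are at most $0$.*

*Proof.* Otherwise there is a nonzero invariant section $s=(\zeta-1)s_1$ vanishing at $1$. Put $h=-\zeta g(s_1)\in\mathcal H^2$. On the circle $h=g(s)/|\zeta-1|^2$. Lemma 5 then contradicts $h(0)=0$. ∎

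The form $v^2$ on $TV$ descends to a form $g$ on $\mathbb{CP}^n\setminus Q$. Represent covectors at $[z]$ by $\xi\in z^\perp$, homogeneous of degree $-1$ in $z$. The dual form is then $g^*(\xi)=z^2\xi^2$, which is holomorphic on all of $\mathbb{CP}^n$.

Let $f$ be any disk on $P$. The bundle $\mathscr T^*$ is the double of $f^*T^*\mathbb{CP}^n$ along the covectors that are real on $TP$. The function $\psi(p,p)$ descends to $P$, so by (6) Lemma 6 applies to $g^*$. Hence all indices of $\mathscr T$ are nonnegative. So $H^1(\mathscr T)=0$, and therefore $H^1(\mathscr N)=0$. This proves Theorem B(a).

We also record that a disk of degree $d$ has
$$\deg\mathscr T=(n+1)d.\tag{9}$$
Indeed, if the columns of a matrix $\mathsf B$ form a basis of $E_\theta$, then $\det G$ is the phase of $(\det\mathsf B)^2$. The Gram determinant of this basis is $(\det\mathsf B)^2\det g$. Its phase is a function on $P$, and so has winding number zero, because $\pi_1(P)$ is finite. Hence $\deg\mathscr T$ is the number of zeros of $\det g^*$ along $f$. Now $\det g^*$ is a section of $\mathcal O(2n+2)$ with no zeros off $Q$, so it is a constant multiple of $(z^2)^{n+1}$. This gives (9).

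## 7. An auxiliary moduli space

Fix $[a]\in Q$. Choose linear coordinates $(s,t,y)\in\mathbb C\times\mathbb C\times\mathbb C^{n-1}$ in which $z^2=st+y^2$ and $a=(1,0,0)$. The maps $R_\zeta(s,t,y)=(\zeta s,\zeta^{-1}t,y)$ preserve $z^2$.

Let $\mathcal U$ be the space of continuous maps $U:\overline D\to V$, holomorphic in $D$, such that
$$F(\zeta):=R_\zeta^{-1}U(\zeta)\in M\quad\text{for }|\zeta|=1.$$
We give $\mathcal U$ the uniform topology. Note that $F$ has at most a simple pole at $0$.

**Proposition 7.** *The map $U\mapsto U(1)$ is a homeomorphism $\mathcal U\to M$.*

*Proof.* **Step 1: $\mathcal U$ is a nonempty $n$-manifold.** By Lemma 3(a) with $\mathbf x=[0:a]$, there is a point $(s,0,y)\in M$. Then $U(\zeta)=(\zeta s,0,y)$ lies in $\mathcal U$.

The graph of any $U\in\mathcal U$ is a disk in $\mathbb C\times V$ on the totally real submanifold $\{(\zeta,R_\zeta p):|\zeta|=1,\ p\in M\}$. Nearby disks are again graphs after reparametrization, since their first components are Blaschke products of degree one.

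The normal sheaf of the graph is the double of $(U^*TV,R_\zeta T_FM)$. Its indices are at most $0$, by (8) and Lemma 6. Its degree is $0$ by the Gram determinant argument for (9), because the form $v^2$ is nondegenerate along all of $U$. So it is $\mathcal O^n$, and Theorem A applies. Note also that (3) applies to $U$.

**Step 2: an intersection count.** Let $p\in M\setminus F(S^1)$. By (8), $(F-p)^2$ has winding number zero on $S^1$. Therefore
$$\zeta(F-p)^2=2\zeta(1-F\cdot p)\ \text{ has exactly one zero in }D,\tag{10}$$
counted with multiplicity.

**Step 3: an area bound.** Let $\mathcal A=\{\frac12<|\zeta|<1\}$. By the maximum principle, $\mathcal U$ is uniformly bounded. So all the sets $F(\mathcal A)$ lie in one compact subset of $V$, and $F'$ is uniformly bounded on $|\zeta|=\frac12$. We claim that
$$\int_{\mathcal A}|F'|^2\le C\quad\text{for all }U\in\mathcal U.\tag{11}$$

First let $W\subset V\setminus M$ be compact. Given $x\in W$ and a unit vector $\xi\in T_xV$, use Lemma 3(d) to choose $p\in M_x$ with $\xi\cdot p\ne0$. By (7) there is a small real $2$-disk $\Delta\subset M$ through $p$ such that $v\mapsto x\cdot v$ maps $T_p\Delta$ isomorphically onto $\mathbb C$.

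The implicit function theorem gives a $C^1$ map $\pi$ from a neighbourhood of $x$ to $\Delta$ with $z\cdot\pi(z)=1$. Differentiating gives $z\cdot d\pi(v)=-v\cdot\pi(z)$. So the Jacobian of $\pi\circ F$ has absolute value at least $c|F'|^2$ wherever $(F,F'/|F'|)$ is close to $(x,\xi)$.

By (10), $\pi\circ F$ takes each value in $\Delta\setminus F(S^1)$ at most once. By (3), $\Delta\cap F(S^1)$ has zero area. So the area formula bounds the integral of $|F'|^2$ over this region by $\operatorname{area}(\Delta)/c$. A finite cover of the unit tangent bundle over $W$ gives
$$\int_{\mathcal A\cap F^{-1}(W)}|F'|^2\le C_W.\tag{12}$$

Since $M$ is a compact totally real $C^1$ submanifold, there is a $C^2$ function $\phi\ge0$ on $V$ that vanishes on $M$ and is strictly plurisubharmonic near $M$ [HW]. Apply Stokes' theorem to $F^*dd^c\phi$ on $\frac12\le|\zeta|\le\ell$, and let $\ell\to1$. The inner boundary term is uniformly bounded. The outer one tends to zero, because $d\phi=0$ on $M$ and $F'$ is of class $\mathcal H^2$.

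The integrand is at least $c|F'|^2$ where $F$ is near $M$. Elsewhere it is at least $-C|F'|^2$, and there (12) applies. This proves (11).

**Step 4: compactness.** By the Arzelà–Ascoli theorem and the maximum principle, it suffices to show that the maps $F|_{S^1}$ are equicontinuous. Suppose they are not.

By (11) and the length–area (Courant–Lebesgue) lemma, we can then find maps $F_j$ and regions $D_j=D\cap\{|\zeta-\zeta_j|<r_j\}$, with $\zeta_j\in S^1$ and $r_j\to0$, such that:

- the diameters of the sets $F_j(D_j)$ are bounded below;
- the images of the arcs $\gamma_j=\overline D\cap\{|\zeta-\zeta_j|=r_j\}$ converge to a point $q\in M$.

After passing to a subsequence, choose $x_j\in F_j(D_j)$ converging to a point $x\ne q$. Since $M$ is totally real, we can take $x_j\notin M$.

There are points $p_j\in M_{x_j}$ converging to some $p\ne q$. If $x\in M$, any choice converges to $x$, by Lemma 3(b). If $x\notin M$, take $p\in M_x\setminus\{q\}$ and use Lemma 3(a).

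The function $(F_j-p_j)^2$ has a zero in $D_j$. On $\gamma_j$ it is close to the nonzero number $(q-p)^2$. By Hurwitz's theorem and (3), we can move $p_j$ slightly in $M$ so that $p_j\notin F_j(S^1)$ and a zero persists.

On $\partial D_j\cap S^1$, the argument of $(F_j-p_j)^2$ is within $\pi/2$ of the continuous real function $\psi(F_j,p_j)$. Extend this function over $\gamma_j$ by linear interpolation. There it is close to $\psi(q,p)$, so by (8) the same bound holds on $\gamma_j$ for large $j$. Thus $(F_j-p_j)^2$ has winding number zero on $\partial D_j$. This contradicts the existence of a zero in $D_j$.

**Step 5: injectivity.** Let $U_1\ne U_2$ in $\mathcal U$. The function $h=(U_1-U_2)^2$ equals $(F_1-F_2)^2$ on the circle. By (8), Lemma 5 applies to it with $\varphi=\psi(F_1,F_2)$. If $U_1(1)=U_2(1)$, then (3) gives $|h(\zeta)|\le C(1-\zeta)^{3/2}$ for $0<\zeta<1$. This contradicts Lemma 5.

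So $U\mapsto U(1)$ is a continuous injection of a nonempty closed $n$-manifold into a connected $n$-manifold. By invariance of domain it is a homeomorphism. ∎

Let $\Theta(U_1,U_2)$ be the mean of $\psi(F_1,F_2)$ over $S^1$. It is real-valued, continuous and symmetric. Lemma 5, applied as in Step 5, also gives
$$\operatorname{Re}\Big(e^{-i\Theta(U_1,U_2)}\big(U_1(0)-U_2(0)\big)^2\Big)>0\qquad(U_1\ne U_2).\tag{13}$$

## 8. Proofs of Theorem B(b), (c) and Corollary C

Write $U=(\alpha,\beta,y)$. Replacing $F(\zeta)$ by $-F(-\zeta)$ defines an involution of $\mathcal U$, and replacing it by $F(e^{i\theta}\zeta)$ defines a circle action:
$$\iota U(\zeta)=(\alpha,\beta,-y)(-\zeta),\qquad U^\theta(\zeta)=(e^{-i\theta}\alpha,e^{i\theta}\beta,y)(e^{i\theta}\zeta).$$

**Disks are fixed points of $\iota$.** Let $f$ have degree one, with $f(0)=[a]$. Near $0$, write $f=[\hat f]$ with $\hat f(\eta)^2=\eta$. Then $F(\zeta)=\hat f(\zeta^2)/\zeta$ continues to an odd lift $\overline D\setminus\{0\}\to V$ of $f(\zeta^2)$. Since $\hat f(0)$ is a multiple of $a$, the map $U=R_\zeta F$ is holomorphic at $0$. It lies in $\mathcal U$ and is fixed by $\iota$.

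Conversely, suppose $\iota U=U$. Then $y(0)=0$, so $\alpha(0)\beta(0)=1$. The formula $\hat f(\zeta^2)=\zeta F(\zeta)$ defines a nowhere-zero map with $\hat f(\eta)^2=\eta$ and $\hat f(0)=\alpha(0)a$. So $[\hat f]$ is a disk of degree one through $[a]$.

**Existence.** Suppose $\iota$ has no fixed point. We have $(U(0)-\iota U(0))^2=4y(0)^2$. By (13),
$$\Gamma(U)=\operatorname{Re}\big(e^{-i\Theta(U,\iota U)/2}\,y(0)\big)\in\mathbb R^{n-1}$$
never vanishes. Also $\Gamma\circ\iota=-\Gamma$.

Since $\mathcal U\cong S^n$ is $(n-1)$-connected, we can build, one hemisphere at a time, a map $S^n\to\mathcal U$ intertwining the antipodal map with $\iota$. Its composite with $\Gamma$ is an odd map $S^n\to\mathbb R^{n-1}\setminus\{0\}$. This contradicts the Borsuk–Ulam theorem.

**Uniqueness.** Let $U_1,U_2$ be fixed points of $\iota$, and suppose $U_1^\theta\ne U_2$ for every $\theta$. By (13), the loop $\theta\mapsto(U_1^\theta(0)-U_2(0))^2$ avoids $0$ and has winding number zero. But this loop equals
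$$-\frac{(\lambda-1)^2}{\lambda},\qquad\lambda=e^{-i\theta}\frac{\alpha_1(0)}{\alpha_2(0)},$$
which either vanishes somewhere or has odd winding number. So the two disks differ by a rotation. This proves (b).

**The normal bundle.** Let $f$ be a disk of degree one, with $F$ and $U$ as above. Let $\dot f\ne0$ be an invariant section of $\mathscr T$ vanishing at $0$. Lift $\dot f(\zeta^2)$ to a vector field $\dot F$ along $F$, and put $\dot U=R_\zeta\dot F$.

Near $0$, represent $\dot f$ by a holomorphic $\mathbb C^{n+1}$-valued map $\sigma$ with $\sigma(0)=0$. Then
$$\dot U=R_\zeta\big(\zeta^{-1}\sigma(\zeta^2)\big)-\zeta^{-2}(\hat f\cdot\sigma)(\zeta^2)\,U.$$
So $\dot U$ is holomorphic at $0$, and $\dot U(0)$ lies in the complex line $T_{U(0)}V\cap\{y=0\}$. By (8) and Lemma 5,
$$\operatorname{Re}\big(e^{-i\Theta(U,U)}\dot U(0)^2\big)>0.$$
Thus the real-linear map $\dot f\mapsto\dot U(0)$ is injective, and it is not onto that line.

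Hence $h^0(\mathscr T(-2))\le1$, so the indices of $\mathscr T$ satisfy $\sum\max(k_j-1,0)\le1$. By (9), $\sum(k_j-1)=1$. Therefore $\mathscr T\cong\mathcal O(2)\oplus\mathcal O(1)^{n-1}$. The nonzero map $df:\mathcal O(2)\to\mathscr T$ must be an isomorphism onto the first summand. So $\mathscr N\cong\mathcal O(1)^{n-1}$.

**The moduli space.** By Theorem A it is locally a $C^r$ manifold of dimension $2n-2$. The disks are transverse to $Q$, so the intersection map is $C^r$. Its derivative is the evaluation $H^0_\varrho(\mathscr N)\to\mathscr N_0\cong T_{[a]}Q$. This is an isomorphism, because an invariant section vanishing at $0$ also vanishes at $\infty$, and so is zero. By (b), the intersection map is a $C^r$ diffeomorphism.

**Injectivity.** Since $F$ is odd, it suffices to show that $F$ is injective on $\overline D\setminus\{0\}$. If $F(e^{i\theta_1})=F(e^{i\theta_2})$, then $U^{\theta_1}=U^{\theta_2}$ by Proposition 7. As $\alpha(0)\ne0$, this gives $e^{i\theta_1}=e^{i\theta_2}$.

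For the other pairs of points, consider
$$k(\zeta,\eta)=-\zeta\eta\,\frac{(F(\zeta)-F(\eta))^2}{(\zeta-\eta)^2}=-\frac{2\zeta\eta\,\big(1-F(\zeta)\cdot F(\eta)\big)}{(\zeta-\eta)^2}.$$
The numerator is holomorphic on $D\times D$ and vanishes to second order on the diagonal, so $k$ is holomorphic there.

For $\eta\in S^1$, (3) gives $k(\cdot,\eta)\in\mathcal H^2$, with boundary values $(F(\zeta)-F(\eta))^2/|\zeta-\eta|^2$. By Lemma 5, $\operatorname{Re}(e^{-i\varphi}k)>0$ on $D\times S^1$, where $\varphi$ is the harmonic extension in $\zeta$ of $\psi(F(\zeta),F(\eta))$. So for fixed $\zeta\in D$, the function $k(\zeta,\cdot)$ has winding number zero on $S^1$. Hence $k$ has no zeros on $D\times\overline D$, and $F$ is injective.

Finally, suppose $F(\zeta_0)=p\in M$ with $0<|\zeta_0|<1$. Then $p\notin F(S^1)$, and $\zeta(F-p)^2$ has a multiple zero at $\zeta_0$. This contradicts (10). Theorem B is proved. ∎

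**Proof of Corollary C.** For smooth $P$, standard regularity theory [L, MS] shows that the disks form a smooth family up to the boundary. They are embedded, by Theorem B(c). The tangent spaces of the moduli space $\mathcal M\cong Q$ factor as
$$H^0_\varrho(\mathcal O(1)^{n-1})\cong\mathbb R^{n-1}\otimes\mathbb R^2.$$
This is the paraconformal structure. Its distinguished $(n-1)$-planes consist of the sections vanishing at a given boundary point. Right-flatness means that each such plane is tangent to a submanifold all of whose tangent spaces are distinguished [La].

Let $\mathcal B\to\mathcal M$ be the circle bundle of boundary points. Evaluation $\mathcal B\to P$ is a submersion, since $\mathscr N$ is globally generated. Its fibres $S_p$ embed in $\mathcal M$ as compact submanifolds with distinguished tangent spaces, and every distinguished plane occurs. So the structure is right-flat.

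Send a disk in $S_p$ to the oriented direction of its boundary at $p$. This map $S_p\to S^{n-1}$ is a local diffeomorphism, because a section of $\mathcal O(1)^{n-1}$ with a double zero vanishes. So the components of $S_p$ are spheres.

For $n=3$ the structure is a conformal structure of signature $(2,2)$ on $Q\cong S^2\times S^2$. By [LM1, §3], the existence of the surfaces $S_p$ makes it self-dual for the appropriate orientation. By the same reference, these surfaces are totally geodesic, and each simply connected one has a local diffeomorphism to $\mathbb{RP}^2$ taking geodesics into lines. For a sphere this map is a covering, so its geodesics are embedded circles. Every null geodesic lies in one of these spheres. ∎

## References

[BP] J. Bohr, G. P. Paternain, *Zoll magnetic structures and ruled surfaces*, arXiv:2606.25173.

[Ca] E. Calabi, *Linear systems of real quadratic forms*, Proc. Amer. Math. Soc. 15 (1964).

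[Če] M. Černe, *Nonlinear Riemann–Hilbert problem for bordered Riemann surfaces*, Amer. J. Math. 126 (2004).

[Ch] E. M. Chirka, *Regularity of the boundaries of analytic sets*, Mat. Sb. 117 (1982).

[CG] K. Clancey, I. Gohberg, *Factorization of Matrix Functions and Singular Integral Operators*, Birkhäuser, 1981.

[ES] C. J. Earle, A. Schatz, *Teichmüller theory for surfaces with boundary*, J. Differential Geom. 4 (1970).

[F1] F. Forstnerič, *Analytic disks with boundaries in a maximal real submanifold of $\mathbb C^2$*, Ann. Inst. Fourier 37 (1987).

[F2] F. Forstnerič, *Manifolds of holomorphic mappings from strongly pseudoconvex domains*, Asian J. Math. 11 (2007); arXiv:math/0609706.

[G] J. Globevnik, *Perturbation by analytic discs along maximal real submanifolds of $\mathbb C^N$*, Math. Z. 217 (1994).

[Ha] R. S. Hamilton, *Deformation of complex structures on manifolds with boundary. I: The stable case*, J. Differential Geom. 12 (1977).

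[HW] F. R. Harvey, R. O. Wells, *Holomorphic approximation and hyperfunction theory on a $C^1$ totally real submanifold of a complex manifold*, Math. Ann. 197 (1972).

[La] M. Lam, *On the twistor theory of almost-Grassmannian manifolds*, arXiv:2304.07912.

[L] C. LeBrun, *Twistors, holomorphic disks, and Riemann surfaces with boundary*, arXiv:math/0508038.

[LM1] C. LeBrun, L. J. Mason, *Nonlinear gravitons, null geodesics, and holomorphic disks*, Duke Math. J. 136 (2007); arXiv:math/0504582.

[LM2] C. LeBrun, L. J. Mason, *Zoll metrics, branched covers, and holomorphic disks*, arXiv:1002.2993.

[MS] D. McDuff, D. Salamon, *$J$-holomorphic Curves and Symplectic Topology*, Amer. Math. Soc., 2004.

[O] Y.-G. Oh, *Riemann–Hilbert problem and application to the perturbation theory of analytic discs*, Kyungpook Math. J. 35 (1995).

[Su] A. Sukhov, *On holomorphic mappings of strictly pseudoconvex domains*, arXiv:2104.11919.

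[W] E. Wegert, *Nonlinear Boundary Value Problems for Holomorphic Functions and Singular Integral Equations*, Akademie Verlag, 1992.
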